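# Mukadé operators for MacMahon and mixed Fock modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukuda, Ohkubo and Shiraishi proved that the Mukadé vertex operator between tensor products of Fock modules of the Ding–Iohara–Miki algebra has factorized matrix elements. We extend their theorem from partitions to plane partitions. For generic tensor products of MacMahon modules and Fock modules of all three types, we determine exactly when the operator exists, and we factorize all its matrix elements. We show that on arbitrary modules two of the defining relations imply the others. In the original Fock case we prove the normalization conjecture of Fukuda–Ohkubo–Shiraishi and the uniqueness conjecture of Awata–Feigin–Hoshino–Kanai–Shiraishi–Yanagida.

## 1. Introduction

### Setting

Put $q_1=q$, $q_2=t^{-1}$, $q_3=t/q$, $p=q_3^{-1}$ and $m=(1-q_1)(1-q_2)$. We assume that $q_1,q_2\in\mathbb C^*$ are multiplicatively independent, and write $Q=q_1^{\mathbb Z}q_2^{\mathbb Z}$. Let
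$$S(z)=\frac{(1-q_1z)(1-q_2z)}{(1-z)(1-pz)}=\sum_{j\ge0}S_jz^j .$$
Then $S_j=m\frac{1-p^j}{1-p}$ for $j\geq1$, and $S(1/z)=S(q_3z)$.

Let $\mathcal U$ be the Ding–Iohara–Miki algebra of [FOS, Def. 2.1], with currents $x^\pm(z),\psi^\pm(z)$ and central element $c^{1/2}$. We impose the Serre relations and $\psi_0^\pm=1$. All modules are graded, $M=\bigoplus_{n\ge0}M_n$, with $\dim M_n<\infty$. An *operator* $V:M\to M'$ is a linear map $M\to\prod_nM'_n$.

Write $X(z)=x^+(z)=\sum X_nz^{-n}$, where $X_n$ lowers the degree by $n$. The series $\prod_{i<j}\prod_{s=1}^3(z_i-q_sz_j)\,X(z_1)\cdots X(z_k)$ is antisymmetric, so its matrix elements are Laurent polynomials. Hence the fused currents
$$X^{(k)}(z)=X(p^{k-1}z)\cdots X(pz)X(z)$$
are defined on every module. For an operator $V$ and $x\in\mathbb C^*$ put
$$Z^{(k)}(z)=\sum_nZ_n^{(k)}z^{-n}=(1-x/z)\,X^{(k)}(z)V-(1-q_3^kx/z)\,VX^{(k)}(z).$$
We call $V$ a *Mukadé operator* if $Z^{(k)}=0$ for all $k\ge1$ and $\langle0|V|0\rangle=1$.

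### Previous results

Let $\mathcal F_u=\mathcal F_{u_1}\otimes\dots\otimes\mathcal F_{u_N}$ be the Fock tensor module of [FOS]. The main theorem of [FOS] says that the Mukadé operator $\mathcal F_u\to\mathcal F_v$ has factorized matrix elements in the generalized Macdonald basis. This was conjectured in [AFHKSY] as a $q$-analogue of [AFLT]; for $N=1$ see also [CNO]. Neguț obtained the corresponding relations for the geometric Ext operator [N1, N2]. The later work [BCS, Mic] concerns the same modules.

To my knowledge, no such theorem was known for MacMahon modules, or for products of Fock modules of different types. The latter are the free field modules of the deformed corner vertex algebras [BFM, HMNW].

Two parts of the conjecture in [AFHKSY] were also left open in [FOS]. One is the normalization of the basis, which is stated as a conjecture in [FOS, §3.5]. The other is uniqueness under the original defining relations [FOS, Remark 4.3].

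### New results

The irreducible modules $L(R)$ are labelled by rational functions $R$ with $R(0)=1$ and $R(\infty)\ne0,\infty$ (see §2).

**Theorem A.** *Let $V$ be an operator between arbitrary modules. If $Z^{(1)}=Z^{(2)}=0$, then $Z^{(k)}=0$ for all $k$. Between modules $L(R)$ and $L(R')$, such an operator is determined by $\langle0|V|0\rangle$.*

A *datum* is a finite list $\mathbf u=((u_i,s_i))_i$ of pairs of nonzero numbers. Put
$$R_{\mathbf u}(w)=\prod_i\frac{1-s_iw}{1-u_iw},\qquad M_{\mathbf u}=L(R_{\mathbf u}).$$
Every $L(R)$ has this form. Factor $i$ has *type* $\sigma\in\{1,2,3\}$ if $s_i=q_\sigma u_i$, and *MacMahon type* if $s_i/u_i\notin Q$. The datum is *generic* if each factor has one of these four types and the sets $u_iQ\cup s_iQ$ are pairwise disjoint. The modules $\mathcal F_u$ are those in which every factor has type 3.

We use the following combinatorial terms.

- A *site* is a tuple $(i;k_1,k_2,k_3)$ with all $k_s\ge0$, where $k_\sigma=0$ if factor $i$ has type $\sigma$. In formulas a site stands for its weight $u_iq_1^{k_1}q_2^{k_2}q_3^{k_3}$.
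- A *layer* $\ell=(i,k)$ consists of the sites with given $i$ and $k_3=k$. Its base weight is $u_\ell=u_iq_3^k$. A factor of type 3 has only one layer.
- An *array* is a finite set $\mu$ of sites that meets each layer in a Young diagram $\mu^\ell$.
- A *state* is an array with $\mu^{i,0}\supset\mu^{i,1}\supset\cdots$ for all $i$, that is, a tuple of plane partitions.

Unless all factors have type 3, we assume $|q_3|<1$. Put
$$D_{\mathbf u}(w)=\prod_{i\text{ not of type }3}(s_iw;q_3)_\infty,\qquad Y_{\mathbf u}(w)=\frac{\prod_\ell(1-u_\ell w)}{D_{\mathbf u}(w)},\qquad Y_\mu(w)=Y_{\mathbf u}(w)\prod_{b\in\mu}S(bw).$$
For generic $\mathbf u$, the module $M_{\mathbf u}$ and its dual have eigenbases indexed by states. We show in §4 that, starting from the vacua, they can be normalized by
$$X_{-1}|K_\mu\rangle=\sum_br_{\mu,b}|K_{\mu+b}\rangle,\qquad\langle K_\mu|X_1=\sum_br_{\mu,b}\langle K_{\mu+b}|,\qquad r_{\mu,b}=\lim_{w\to1/b}\frac{1-bw}{Y_\mu(w)}.$$

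Identify the box $(i,j)$ of a Young diagram with $q_1^{j-1}q_2^{i-1}$. The Nekrasov factor and its rescaled form are
$$N_{\nu,\nu'}(z)=\prod_{\square\in\nu}\bigl(1-zq^{a_\nu(\square)}t^{\ell_{\nu'}(\square)+1}\bigr)\prod_{\square\in\nu'}\bigl(1-zq^{-a_{\nu'}(\square)-1}t^{-\ell_\nu(\square)}\bigr),\qquad\mathsf N_{\nu,\nu'}(z)=\frac{N_{\nu,\nu'}(pz)}{\prod_{a\in\nu}(-pza)},$$
where $a_\nu$ and $\ell_\nu$ are the arm and leg lengths.

**Theorem B.** *Let $\mathbf u=((u_i,s_i))$ and $\mathbf v=((v_j,s'_j))$ be generic data, possibly of different lengths. A Mukadé operator $V:M_{\mathbf u}\to M_{\mathbf v}$ exists if and only if*

1. *$\prod_is_i/u_i=\prod_js'_j/v_j$, and*
2. *after deleting the factors of type 3, there are bijections $\{u_i\}\to\{v_j\}$ and $\{s_i\}\to\{s'_j\}$ that multiply each element by $1$ or by $q_3$.*

*It is then unique, and*
$$\langle K_\lambda|V|K_\mu\rangle=\prod_{a\in\lambda}\frac{xa}{D_{\mathbf u}(q_3/a)}\ \prod_{b\in\mu}\frac{b}{q_3x\,D_{\mathbf v}(1/b)}\ \prod_{\ell',\ell}\mathsf N_{\lambda^{\ell'},\mu^\ell}(v_{\ell'}/u_\ell).\tag{1.1}$$
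*Here $\ell'$ and $\ell$ run over the layers of $\mathbf v$ and $\mathbf u$. The norm $\langle K_\mu|K_\mu\rangle$ is the case $\mathbf v=\mathbf u$, $\lambda=\mu$ of (1.1).*

If both data consist of $N$ factors of type 3, the two conditions are automatic and $D=1$. Formula (1.1) is then exactly the formula of [FOS, Theorem 1.2]. Our proof does not use that theorem. Theorem B does not treat non-generic data, but Theorem A applies to them.

For the next result, let $\sigma_k$ be the $k$-th elementary symmetric polynomial. Let $\alpha^{\pm}_{\mu,\nu}$ be the coefficients of $|K_\mu\rangle$ and $\langle K_\mu|$ in the PBW bases $|X_\nu\rangle$ and $\langle X_\nu|$ of [FOS, O]. Let $T(\xi,\xi')$ be the endomorphism of [AFHKSY] that multiplies $x^+(z)$, $x^-(z)$, $\psi^\pm(z)$ respectively by
$$1-\xi/z,\qquad1-c\xi'/z,\qquad(1-c^{\mp1/2}\xi/z)(1-c^{1\pm1/2}\xi'/z).$$

**Theorem C.** *Let $\mathcal F_u,\mathcal F_v$ be $N$-fold Fock tensor modules, generic as in [FOS].*

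*(a) Our vectors $K_\mu$ coincide with those of [FOS], and*
$$\sum_{n_1+\dots+n_N=|\mu|}\alpha^+_{\mu,((1^{n_1}),\dots,(1^{n_N}))}\,\theta_1^{n_1}\cdots\theta_N^{n_N}=\prod_{b\in\mu}\sum_{k=1}^N(-q_3/b)^{k-1}\theta_k .$$
*The same holds for $\alpha^-$ with $-1/b$ in place of $-q_3/b$. In particular $\alpha^\pm_{\mu,((1^{|\mu|}),\emptyset,\dots,\emptyset)}=1$, as conjectured in [FOS].*

*(b) Put $x'=x\,\sigma_N(u)/\sigma_N(v)$, and suppose $x/x'\ne q_3^j$ for $2\le j\le N-2$. Then the Mukadé operator is the unique operator with $\langle0|V|0\rangle=1$ that satisfies the relations of [AFHKSY],*
$$T(x,q_3x')(g)\,V=V\,T(q_3x,x')(g)\qquad(g\in\mathcal U).\tag{1.2}$$

In §7 we deduce from Theorem B a Cauchy identity for plane partitions.

## 2. Results we use

**Miki's generators** [Mi]. The algebra $\mathcal U$ has a second set of Drinfeld generators $e_k,f_k$ $(k\in\mathbb Z)$ and commuting $h_d$ $(d\ne0)$. They change the degree by $1$, $-1$ and $0$. Put
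$$Y(w)=\exp\Bigl(-\sum_{d\ge1}\frac{h_dw^d}d\Bigr)=\sum_n Y_nw^n,\qquad\Psi(w)=\frac{Y(q_3w)}{Y(w)}=\sum_n\Psi_nw^n .$$
The generators can be scaled so that
$$e_1=X_{-1},\quad h_1=X_0,\quad f_1=X_1,\quad[e_0,X_n]=mX_{n-1},\quad[f_0,X_n]=-mX_{n+1},\tag{2.1}$$
$$Y(w)e_kY(w)^{-1}=\sum_{j\ge0}S_jw^je_{k+j},\qquad Y(w)^{-1}f_kY(w)=\sum_{j\ge0}S_jw^jf_{k+j},\tag{2.2}$$
$$[e_k,f_l]=\frac m{1-q_3}\Psi_{k+l}\qquad(k,l\ge1).\tag{2.3}$$
Moreover, with $e(z)=\sum e_kz^{-k}$ and $f(z)=\sum f_kz^{-k}$,
$$\textstyle\prod_s(z_1-q_sz_2)\,e(z_1)e(z_2)\ \text{ and }\ \prod_s(z_1-q_sz_2)\,f(z_2)f(z_1)\ \text{ are antisymmetric.}\tag{2.4}$$
In the elliptic Hall notation of [N3, §3], we have $X_n=p^{1/2}P_{1,-n}$ and, for $k\ge1$, $e_k=p^{1/2}P_{k,1}$, $f_k=p^{1/2}P_{k,-1}$, $h_k=p^{k/2}P_{k,0}$. By (2.2), $[X_0,e_k]=-me_{k+1}$ and $[X_0,f_k]=mf_{k+1}$.

**Irreducible modules** [Mi; FJMM, §2.1]. For each $R$ as in §1 there is an irreducible module $L(R)$ with $L(R)_0=\mathbb C|0\rangle$, $\Psi(w)|0\rangle=R(w)|0\rangle$ and $c^2=R(\infty)$. The choice of the root $c^{1/2}$ plays no role. The $e_k$ generate $L(R)$ from $|0\rangle$, and no nonzero vector of positive degree is killed by all the $f_k$.

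**Bases** [FJMM, §§2–3]. For generic $\mathbf u$, the module $M_{\mathbf u}$ has a basis $|\mu\rangle$ indexed by states, with $Y(w)|\mu\rangle=Y_\mu(w)|\mu\rangle$. The nonzero entries of $e_k$ go from $\mu$ to $\mu+b$, and those of $f_k$ go from $\mu+b$ to $\mu$. Each such entry is $b^{k-1}$ times a nonzero constant independent of $k$.

This is proved there for one factor. For several factors, the Drinfeld coproduct multiplies the entries by values of the $\Psi$-eigenvalues of the other factors. These values are finite and nonzero by genericity, and the spectrum is simple, so the tensor product is irreducible.

When all factors have type 3, $M_{\mathbf u}\cong\mathcal F_u$, and the basis consists of the generalized Macdonald functions (see [BCS, §3.3]). We use this only to compare with [FOS].

**Young diagram identities** (see [AK] and [FOS, App. C.2]). We have
$$(1-z)\prod_{a\in\nu}S(az)=\frac{\prod_{a\text{ addable}}(1-az)}{\prod_{a\text{ removable}}(1-paz)},\tag{2.5}$$
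$$\mathsf N_{\nu,\nu'}(z)=\prod_{a\in\nu}\Bigl(1-\frac{q_3}{za}\Bigr)\prod_{b\in\nu'}\Bigl(1-\frac zb\Bigr)\prod_{a\in\nu,\,b\in\nu'}S(za/b),\tag{2.6}$$
$$\mathsf N_{\nu,\nu'}(1)\ne0\Rightarrow\nu\supset\nu',\qquad\mathsf N_{\nu,\nu'}(q_3)\ne0\Rightarrow\nu\subset\nu'.\tag{2.7}$$

**The Heisenberg algebra.** Let $J_n$ $(n\neq0)$ be the modes of $\log\psi^\pm(z)$, scaled so that $[J_n,X(z)]=z^nX(z)$. The relations of $\mathcal U$ give
$$[J_n,J_{-n}]=n\,\frac{1-c^{2n}}{\prod_s(1-q_s^n)}\qquad(n>0),\tag{2.8}$$
and all other pairs of the $J_n$ commute.

## 3. Proof of Theorem A

Conjugation by the grading rescales $x$, so in §§3–5 we take $x=1$. The plan is to convert the relations $Z^{(1)}=Z^{(2)}=0$ into exchange relations with $Y(w)$.

**Lemma 3.1.** *If $Z^{(i)}=Z^{(j)}=0$, then $(1-q_3^j/z)Z^{(i+j)}(z)=0$.*

*Proof.* The hypotheses give
$$(1-1/z_1)(1-1/z)\,X^{(i)}(z_1)X^{(j)}(z)V=(1-q_3^i/z_1)(1-q_3^j/z)\,VX^{(i)}(z_1)X^{(j)}(z).$$
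In any matrix element, the part of fixed total degree in $(z_1,z)$ is a rational function that is regular at $z_1=p^jz$. Specialize there. ∎

Suppose $Z^{(1)}=Z^{(k-1)}=0$ with $k\ge3$. Then $Z^{(k)}$ is killed by both $1-q_3/z$ and $1-q_3^{k-1}/z$, so it vanishes. This proves the first assertion of Theorem A.

Write $\mathsf L(a)V=aV$ and $\mathsf R(a)V=Va$. Put $E(w)=\sum_{k\ge1}e_kw^k$ and $F(w)=\sum_{k\ge1}f_kw^k$, and define
$$H(w)=\mathsf L(Y(w))\,\mathsf R(Y(w)^{-1}),\qquad\mathcal E(w)=H(w)-1+q_3\mathsf L(E(pw))-q_3\mathsf R(E(w)),$$
$$G(w)=\mathsf L(Y(w)^{-1})\,\mathsf R(Y(q_3w)),\qquad\mathcal F(w)=G(w)-1-\mathsf L(F(w))+\mathsf R(F(w)).$$
A numerical subscript $k$ denotes the coefficient of $w^k$. Thus
$$\mathcal E_1=\mathsf L(e_1-X_0)-\mathsf R(q_3e_1-X_0),\qquad\mathcal F_1=\mathsf L(X_0-f_1)-\mathsf R(q_3X_0-f_1),$$
and therefore
$$\mathcal E_1V=-Z^{(1)}_0,\qquad\mathcal F_1V=-Z^{(1)}_1.\tag{3.1}$$
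The equations $\mathcal E(w)V=\mathcal F(w)V=0$ are operator forms of the box-adding recursions for Nekrasov factors; compare [BFMZZ].

**Lemma 3.2.** *Suppose $Z^{(1)}=0$. Then $Z^{(2)}=0$ if and only if $\mathcal F_2V=0$.*

*Proof.* The matrix elements of $S(w/z)X(z)X(w)$ are symmetric Laurent polynomials divided by $(z-pw)(z-q_3w)$. Compare the two expansions, using $\lim_{z\to q_3}(1-pz)S(z)=m/(p-1)$. This gives
$$\sum_{l\ge0}S_l\,(X_{a-l}X_{b+l}-X_{b-l}X_{a+l})=m\,\frac{p^a-p^b}{p-1}\,X^{(2)}_{a+b}.$$
By (2.2) and (2.3), $[X_0,X_1]=mf_2$ and $[X_{-1},X_1]=m(X_0^2-(1+q_3)Y_2)$. So the cases $(a,b)=(0,1)$ and $(-1,1)$ read
$$X_1^{(2)}=\sum_{l\ge0}p^lX_{-l}X_{l+1}-f_2,\qquad X_0^{(2)}=Y_2+\sum_{l\ge1}p^lX_{-l}X_l .$$
Hence
$$X_1^{(2)}-X_0^{(2)}=\sum_{l\ge0}p^lX_{-l}(X_{l+1}-X_l)+X_0^2-Y_2-f_2,$$
$$X_1^{(2)}-q_3^2X_0^{(2)}=\sum_{l\ge0}p^l(X_{-l}-q_3X_{-l-1})X_{l+1}-q_3^2Y_2-f_2 .$$
Since $Z^{(1)}=0$, the contribution of the two sums to $Z_1^{(2)}$ is
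$$\sum_{l\ge0}p^lX_{-l}V(X_{l+1}-q_3X_l)-\sum_{l\ge0}p^l(X_{-l}-X_{-l-1})VX_{l+1}=-q_3X_0VX_0 .$$
These sums are finite in each matrix element. Therefore
$$Z_1^{(2)}=(X_0^2-Y_2-f_2)V-q_3X_0VX_0+V(q_3^2Y_2+f_2)=\mathcal F_2V.$$
Finally, $Z_n^{(2)}=q_3Z_{n-1}^{(2)}$ for all $n$, by Lemma 3.1. ∎

**Lemma 3.3.** *The following identities hold:*
$$[\mathcal F_1,\mathcal E(w)]=H(w)\sum_{j\ge1}S_jw^j\mathcal F_{j+1}-mq_3\sum_{j\ge1}w^j\mathcal E_{j+1},$$
$$[\mathcal E_1,\mathcal F(w)]=G(w)\sum_{j\ge1}S_j(q_3w)^j\mathcal E_{j+1}-m\sum_{j\ge1}w^j\mathcal F_{j+1}.$$

*Proof.* For any power series $P$ with constant term $1$,
$$\sum_{j\ge1}S_jw^jP_{j+1}=\frac{m}{(1-p)w}\bigl(P(w)-q_3P(pw)\bigr)+\frac{mq_3}w .$$
Also $H(w)G(w)=\mathsf R(\Psi(w))$ and $H(q_3w)G(w)=\mathsf L(\Psi(w))$. Put
$$\Omega=\frac{m\,\bigl(\mathsf R(\Psi(w))-q_3\mathsf L(\Psi(pw))\bigr)}{(1-p)w},\qquad\Omega'=\frac{mp\,\bigl(\mathsf L(\Psi(w))-q_3\mathsf R(\Psi(w))\bigr)}{(1-p)w}.$$
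Omitting the argument $w$, we obtain from (2.2)
$$[\mathcal F_1,H]=H\sum_{j\ge1}S_jw^j(\mathcal F_{j+1}-G_{j+1})=H\sum_{j\ge1}S_jw^j\mathcal F_{j+1}-\Omega-\frac{mq_3}wH,$$
$$[\mathcal E_1,G]=G\sum_{j\ge1}S_j(q_3w)^j(\mathcal E_{j+1}-H_{j+1})=G\sum_{j\ge1}S_j(q_3w)^j\mathcal E_{j+1}-\Omega'-\frac mwG .$$
Next, (2.2) and (2.3) give
$$[X_0,E]=m(e_1-E/w),\qquad[X_0,F]=m(F/w-f_1),\qquad[E,f_1]=[e_1,F]=\frac{m(\Psi-1)}{(1-q_3)w}-mX_0 .$$
Since $[\mathsf R(a),\mathsf R(b)]=-\mathsf R([a,b])$, it follows that
$$[\mathcal F_1,\mathcal E-H]=\Omega-\frac{mq_3}w(\mathcal E-H)+mq_3\mathcal E_1,\qquad[\mathcal E_1,\mathcal F-G]=\Omega'-\frac mw(\mathcal F-G)+m\mathcal F_1 .$$
Adding the corresponding identities proves the lemma. ∎

**Proposition 3.4.** *If $Z^{(1)}=Z^{(2)}=0$, then*
$$Y(w)VY(w)^{-1}=V+q_3\bigl(VE(w)-E(pw)V\bigr),\tag{3.2}$$
$$Y(w)^{-1}VY(q_3w)=V+F(w)V-VF(w).\tag{3.3}$$

*Proof.* We must show that all $\mathcal E_k$ and $\mathcal F_k$ kill $V$. This holds for $k=1$ by (3.1). If it holds up to $k$, the coefficient of $w^k$ in Lemma 3.3 gives
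$$S_k\,\mathcal F_{k+1}V=mq_3\,\mathcal E_{k+1}V,\qquad S_kq_3^k\,\mathcal E_{k+1}V=m\,\mathcal F_{k+1}V .$$
For $k=1$, Lemma 3.2 gives $\mathcal F_2V=0$, and so $\mathcal E_2V=0$. For $k\ge2$ the system is nondegenerate, because
$$S_k^2q_3^k-m^2q_3=m^2q_3^k\,\frac{(1-p^{k-1})(1-p^{k+1})}{(1-p)^2}\ne0.\qquad∎$$

It remains to prove uniqueness. The restrictions of the $e_k$, $k\in\mathbb Z$, to $L(R)_n$ span a finite-dimensional space. On this space $\operatorname{ad}X_0$ is surjective, so its inverse is a polynomial in $\operatorname{ad}X_0$. Hence the $e_k$ with $k\ge1$ already span it. The same holds for the $f_k$.

Suppose $\langle0|V|0\rangle=0$. We show by induction on $n+n'$ that the block $V_{n',n}:L(R)_n\to L(R')_{n'}$ vanishes. If $n>0$, then (3.2) gives $V_{n',n}e_k=0$ for all $k\geq1$. If $n=0<n'$, then (3.3) gives $f_kV_{n',0}=0$ for all $k\geq1$. In both cases the block is zero, by the facts on $L(R)$ in §2. This completes the proof of Theorem A.

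## 4. The normalized bases

Fix a generic datum $\mathbf u$. We first note that
$$\text{no site has weight in }s_iq_3^{\mathbb Z}\text{ if factor }i\text{ is not of type 3.}\tag{4.1}$$
For MacMahon type this is genericity. For type 1, the difference $k_1-k_2$ is constant on each $q_3^{\mathbb Z}$-orbit in $u_iQ$. It is at most $0$ on sites and equals $1$ on $s_i$. Type 2 is symmetric.

For a state $\mu$, let $\operatorname{Add}\mu$ and $\operatorname{Rem}\mu$ be the sets of sites whose addition or removal gives an *array*. Let $\operatorname{Ex}\mu$ consist of the numbers $s_iq_3^k$, $k\ge0$, for which either $i$ has MacMahon type, or $i$ has type 1 or 2 and $\mu^{i,k}=\emptyset$.

**Lemma 4.1.** *For a state $\mu$,*
$$Y_\mu(w)=\frac{\prod_{b\in\operatorname{Add}\mu}(1-bw)}{\prod_{b\in\operatorname{Rem}\mu}(1-pbw)\prod_{s\in\operatorname{Ex}\mu}(1-sw)},$$
*and all the displayed linear factors are distinct.*

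*Proof.* Apply (2.5) to each layer. A nonempty layer $(i,k)$ of type 1 or 2 has exactly one addable box that is not a site. Its weight is $s_iq_3^k$, so its factor cancels against $D_{\mathbf u}$. This gives the formula.

By genericity, distinctness need only be checked for a fixed $i$. Attach to $b\in\operatorname{Add}\mu$ the lattice point $P=b$, and to $b\in\operatorname{Rem}\mu$ the point $P=b+(1,1,0)$, which has weight $pb$. These points are distinct. Each lies outside $\mu$, and $P-(1,1,0)\in\mu$ whenever that point has nonnegative coordinates.

If two of these points had equal weight, we would have $P'=P+(n,n,n)$ with $n\ge1$. Then $P\le P'-(1,1,0)\in\mu$, so $P\in\mu$, a contradiction. Finally, the argument for (4.1) applies to all the points $P$. It shows that their weights avoid $\operatorname{Ex}\mu$. ∎

So $r_{\mu,b}$ is finite and nonzero for $b\in\operatorname{Add}\mu$. The same is true, for $b\in\operatorname{Rem}\mu$, of
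$$d_{\mu,b}=-pb^2\lim_{w\to q_3/b}(1-pbw)Y_\mu(w).$$
If $\mu$ and $\mu+b$ are states, then
$$d_{\mu+b,b}=-\frac{m\,b^2}{1-q_3}\,Y_\mu(q_3/b).\tag{4.2}$$

**Lemma 4.2.** *The basis and the dual basis can be rescaled uniquely, keeping the vacua fixed, so that for all $k\in\mathbb Z$*
$$e_k|K_\mu\rangle=\sum_bb^{k-1}r_{\mu,b}|K_{\mu+b}\rangle,\qquad f_k|K_\mu\rangle=\sum_bb^{k-1}d_{\mu,b}|K_{\mu-b}\rangle,$$
$$\langle K_\mu|f_k=\sum_bb^{k-1}r_{\mu,b}\langle K_{\mu+b}|,\qquad\langle K_\mu|e_k=\sum_bb^{k-1}d_{\mu,b}\langle K_{\mu-b}|.$$
*The sums run over those $b$ for which $\mu\pm b$ is a state.*

*Proof.* Let $\varepsilon_{\mu,b}$ be the entry of $e_1$ from $\mu$ to $\mu+b$. Suppose $\mu+b$ and $\mu+b'$ are distinct states. Then $r_{\mu+b,b'}=r_{\mu,b'}/S(b/b')$, and symmetrically. So $S(b/b')$ and $S(b'/b)$ are finite and nonzero, which means $b/b'\notin\{1,q_s^{\pm1}\}$. Relation (2.4) now gives
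$$S(b/b')\,\varepsilon_{\mu+b,b'}\,\varepsilon_{\mu,b}=S(b'/b)\,\varepsilon_{\mu+b',b}\,\varepsilon_{\mu,b'}.$$
The numbers $r_{\mu,b}$ satisfy the same relation. Any two orders of building a state box by box are connected by swaps of this kind. Hence the product of the ratios $\varepsilon/r$ along such an order depends only on the state. Rescaling by this product gives the first formula. The third formula follows in the same way.

Let $\pi_{\mu,b}$ be the product of the entries of $e_1$ and $f_1$ between $\mu$ and $\mu+b$. It does not depend on the scaling. The diagonal entry of (2.3) says that, for $n\ge2$,
$$\frac m{1-q_3}\,[w^n]\frac{Y_\mu(q_3w)}{Y_\mu(w)}=\sum_bb^{n-2}\pi_{\mu-b,b}-\sum_bb^{n-2}\pi_{\mu,b}.$$
The weights occurring here are distinct, since two corners (addable or removable) of a plane partition never differ by a multiple of $(1,1,1)$. Taking the pole at $w=1/b$ and using (4.2), we get $\pi_{\mu,b}=r_{\mu,b}\,d_{\mu+b,b}$. This gives the other two formulas. ∎

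## 5. Proof of Theorem B

Uniqueness is part of Theorem A. The norm formula is proved in §7.

### Necessity

Put $A(w)=Y_{\mathbf v}(w)/Y_{\mathbf u}(w)$ and $B(w)=Y_{\mathbf u}(q_3w)/Y_{\mathbf v}(w)$. Then
$$AB=R_{\mathbf u},\qquad A(q_3w)/A(w)=R_{\mathbf v}(w)/R_{\mathbf u}(w).\tag{5.1}$$
If $V$ exists, the vacuum expectations of (3.2) and (3.3) give
$$A(w)=1+q_3\langle0|VE(w)|0\rangle,\qquad B(w)=1+\langle0|F(w)V|0\rangle .$$
So $A$ and $B$ are rational and bounded at infinity. The poles of $A$ lie among the $1/u_i$, and those of $B$ lie among the $1/v_j$. The first equation in (5.1) gives $A(\infty)\neq0$, and the second then gives condition 1.

Consider one $q_3^{\mathbb Z}$-orbit of values of $1/w$. The function $Y_{\mathbf u}$ has infinitely many zeros there exactly when the orbit contains the $u_i$ of a factor not of type 3. It has infinitely many poles there exactly when the orbit contains the $s_i$ of such a factor. An orbit contains at most one of these numbers.

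Since $A$ is rational, we obtain bijections of the form $v_j=q_3^{\epsilon}u_i$ and $s'_j=q_3^{\epsilon}s_i$, with integer exponents $\epsilon$. Exponents other than $0$ and $1$ produce forbidden poles:

| Matching | $\epsilon\ge2$ | $\epsilon\le-1$ |
|---|---|---|
| $v_j=q_3^\epsilon u_i$ | pole of $A$ at $1/w=q_3u_i$ | pole of $B$ at $1/w=q_3v_j$ |
| $s'_j=q_3^\epsilon s_i$ | pole of $B$ at $1/w=ps'_j$ | pole of $A$ at $1/w=ps_i$ |

This proves condition 2.

### Existence and the formula

Assume conditions 1 and 2. Then $A$ is rational, and $A(\infty)\ne0,\infty$ by (5.1).

**Step 1: a deformation.** The weights of the source and the target can coincide, so we separate them with a parameter $\tau$. For arrays $\lambda$ of $\mathbf v$ and $\mu$ of $\mathbf u$, put
$$W_{\lambda\mu}(\tau)=\prod_{a\in\lambda}a\,Y_{\mathbf u}\Bigl(\frac{q_3}{\tau a}\Bigr)\prod_{b\in\mu}pb\,Y_{\mathbf v}\Bigl(\frac\tau b\Bigr)\prod_{a\in\lambda,\,b\in\mu}S\Bigl(\frac{\tau a}b\Bigr).$$
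By (2.6),
$$W_{\lambda\mu}(\tau)=\prod_{a\in\lambda}\frac a{D_{\mathbf u}(q_3/\tau a)}\prod_{b\in\mu}\frac{pb}{D_{\mathbf v}(\tau/b)}\prod_{\ell',\ell}\mathsf N_{\lambda^{\ell'},\mu^\ell}(\tau v_{\ell'}/u_\ell).$$
The last product converges locally uniformly, and its factors are Laurent polynomials in $\tau$. The denominators are nonzero at $\tau=1$, by (4.1) and condition 2. So $W_{\lambda\mu}(\tau)$ is holomorphic at $1$, and $W_{\lambda\mu}:=W_{\lambda\mu}(1)$ is the right side of (1.1). Directly from the definition,
$$W_{\lambda,\mu+b}(\tau)=pb\,Y_\lambda(\tau/b)\,W_{\lambda\mu}(\tau),\qquad W_{\lambda\mu}(\tau)=a\,Y_\mu(q_3/\tau a)\,W_{\lambda-a,\mu}(\tau).\tag{5.2}$$

**Step 2: interlacing.** Suppose $W_{\lambda\mu}\ne0$, and let $v_j=q_3^\epsilon u_i$ be matched as in condition 2. By (2.7),
$$\lambda^{j,k}\supset\mu^{i,k+\epsilon},\qquad\mu^{i,k}\supset\lambda^{j,k+1-\epsilon}\qquad(k\ge0).\tag{5.3}$$
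In particular the layers of $\lambda$ and of $\mu$ are nested. So $W_{\lambda\mu}=0$ unless both arrays are states.

**Step 3: partial fractions.** We claim that for states $\lambda$ and $\mu$,
$$\frac{Y_\lambda(w)}{Y_\mu(w)}W_{\lambda\mu}=W_{\lambda\mu}+\sum_{b\in\operatorname{Add}\mu}\frac{q_3w\,r_{\mu,b}}{1-bw}W_{\lambda,\mu+b}-\sum_{a\in\operatorname{Rem}\lambda}\frac{w\,d_{\lambda,a}}{1-paw}W_{\lambda-a,\mu}.\tag{5.4}$$
By Step 2 only states contribute, so the sums are finite. Both sides are rational in $w$, bounded at infinity, and equal at $w=0$. It suffices to compare their principal parts at each $w_0\neq0$.

Put $\Phi_\tau(w)=W_{\lambda\mu}(\tau)Y_\lambda(\tau w)/Y_\mu(w)$. By Lemma 4.1, for $\tau\ne1$ close to $1$, the only possible poles of $\Phi_\tau$ near $w_0$ are simple poles at $w_0$ and $w_0/\tau$. By Cauchy's formula on a small fixed circle, the sum of their principal parts tends to the principal part of $\Phi_1$ at $w_0$. There are three kinds of poles.

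(i) For $b\in\operatorname{Add}\mu$, (5.2) gives
$$\lim_{w\to1/b}(1-bw)\Phi_\tau(w)=\frac{q_3}b\,r_{\mu,b}\,W_{\lambda,\mu+b}(\tau).$$

(ii) For $a\in\operatorname{Rem}\lambda$, (5.2) gives
$$\lim_{w\to q_3/\tau a}(1-pa\tau w)\Phi_\tau(w)=-\frac{q_3}a\,d_{\lambda,a}\,W_{\lambda-a,\mu}(\tau).$$

As $\tau\to1$, these give the principal parts on the right of (5.4).

(iii) For $s=s'_jq_3^k\in\operatorname{Ex}\lambda$, the limit of $(1-s\tau w)\Phi_\tau(w)$ at $w=1/\tau s$ is a constant times
$$W_{\lambda\mu}(\tau)/Y_\mu(1/\tau s).$$
We must show that this tends to $0$. Write $s'_j=q_3^\epsilon s_i$. By (4.1), $Y_\mu$ has no zero at $1/s$, so we are done if $W_{\lambda\mu}=0$. Otherwise it suffices to show that $s\in\operatorname{Ex}\mu$, since $Y_\mu$ then has a pole at $1/s$.

This is clear if $i$ has MacMahon type. Suppose $i$ has type 1 or 2. The number matched with $u_i$ lies in $s'_jQ$, so by genericity it is $v_j$. Then $s'_j/v_j$ lies both in $\{q_1,q_2\}$ and in $(s_i/u_i)q_3^{\mathbb Z}$. This forces $j$ to have the same type as $i$, and $v_j=q_3^\epsilon u_i$. Hence $\lambda^{j,k}=\emptyset$, and (5.3) gives $\mu^{i,k+\epsilon}=\emptyset$. So $s\in\operatorname{Ex}\mu$, and (5.4) is proved.

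**Step 4: the second identity.** The pair with source $\mathbf v$ and target $q_3\mathbf u=((q_3u_i,q_3s_i))$ also satisfies conditions 1 and 2. Its function $W$ is
$$\widetilde W_{\mu\lambda}(\tau)=q_3^{2|\mu|-|\lambda|}\,W_{\lambda\mu}(1/\tau).$$
Replacing $\mathbf u$ by $q_3\mathbf u$ multiplies $d_{\mu,b}$ by $q_3^2$. So (5.4) for this pair reads
$$\frac{Y_\mu(q_3w)}{Y_\lambda(w)}W_{\lambda\mu}=W_{\lambda\mu}+\sum_a\frac{w\,r_{\lambda,a}}{1-aw}W_{\lambda+a,\mu}-\sum_b\frac{w\,d_{\mu,b}}{1-bw}W_{\lambda,\mu-b}.\tag{5.5}$$

**Step 5: conclusion.** Define $V$ by $\langle K_\lambda|V|K_\mu\rangle=W_{\lambda\mu}$. By Lemma 4.2, the expansions of (5.4) and (5.5) at $w=0$ are exactly (3.2) and (3.3). In particular $Z_0^{(1)}=0$ and $\mathcal F_2V=0$.

The values of (5.4) and (5.5) at $w=\infty$ give
$$q_3[e_0,V]=(A(\infty)-1)V,\qquad[f_0,V]=(1-B(\infty))V .$$
Commute the relation $Z_n^{(1)}=0$ with $e_0$ and with $f_0$. By (2.1) this yields $Z^{(1)}_{n-1}=0$ and $Z^{(1)}_{n+1}=0$. Hence $Z^{(1)}=0$. Lemma 3.2 gives $Z^{(2)}=0$, and Theorem A shows that $V$ is a Mukadé operator. ∎

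## 6. Proof of Theorem C

### Part (a)

Our vectors and those of [FOS] are eigenvectors of $X_0$ with the same simple eigenvalues. Formula (1.1) agrees with [FOS, Theorem 1.2]. Since $\langle0|V|K_\mu\rangle$ and $\langle K_\lambda|V|0\rangle$ are nonzero when the parameters of the other module are generic, the two normalizations agree.

Take $x=1$, fix $u$, and let $v$ vary. Put $\omega=\langle0|V$ and $\theta_k=-p^k\sigma_k(v)$. On $\mathcal F_v$ we have $\langle0|X_0^{(k)}=\sigma_k(v)\langle0|$. The relation $Z^{(k)}=0$ therefore gives
$$\omega\,X^{(k)}_{-n}=p^{k(n-1)}\,\omega\,\bigl(p^kX_0^{(k)}+\theta_k\bigr)\qquad(n\ge1).$$
The PBW monomials form a basis [O]. By induction, the value of $\omega$ on a vector of degree $n$ is a polynomial of degree at most $n$ in $\theta_1,\dots,\theta_N$.

For a PBW monomial, the part of degree $n$ vanishes unless every mode in it has index $-1$. For $\nu=((1^{n_1}),\dots,(1^{n_N}))$ this part equals $\prod_k\theta_k^{n_k}$. On the other hand, (1.1) gives
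$$\omega|K_\mu\rangle=\prod_{b\in\mu}pb\prod_j(1-v_j/b)=\prod_{b\in\mu}\Bigl(pb+\sum_{k=1}^N(-q_3/b)^{k-1}\theta_k\Bigr).$$
Comparing the parts of top degree gives the formula for $\alpha^+$.

For $\alpha^-$, fix $v$, let $u$ vary, and put $\theta_k=-q_3^k\sigma_k(u)$. The same argument applies, using
$$X_n^{(k)}V|0\rangle=(X_0^{(k)}+\theta_k)V|0\rangle\quad(n\ge1),\qquad\langle K_\lambda|V|0\rangle=\prod_{a\in\lambda}\Bigl(a+\sum_{k=1}^N(-1/a)^{k-1}\theta_k\Bigr).\qquad∎$$

### Part (b)

We express $X^{(k)}$ through the current $x^-$, using the free field formulas of [FOS, §2]. Here $c=q_3^{N/2}$.

Let $\alpha_j(z)$ and $\beta_j(z)$ be the creation and annihilation halves of the vertex operator $\eta(q_3^{(j-1)/2}z)$ in the $j$-th tensor factor. Then $\beta_j(z)\alpha_j(w)=S(w/z)^{-1}\alpha_j(w)\beta_j(z)$. Put
$$\alpha(z)=\prod_j\alpha_j(z),\qquad\beta(z)=\prod_j\beta_j(p^{j-1}z),\qquad\bar X(z)=x^-(q_3z/c).$$
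The coproduct gives
$$\psi^-(c^{1/2}z)=\frac{\alpha(z)}{\alpha(q_3z)},\qquad\psi^+(c^{-1/2}z)=\frac{\beta(z)}{\beta(pz)},\qquad X(z)=\sum_iu_i\prod_{j<i}\frac{\alpha_j(z)}{\alpha_j(q_3z)}\cdot\alpha_i(z)\beta_i(z),$$
$$\bar X(z)=\sum_iu_i^{-1}\alpha_i(p^{i-2}z)^{-1}\beta_i(p^{i-1}z)^{-1}\prod_{j>i}\frac{\beta_j(p^{j-2}z)}{\beta_j(p^{j-1}z)}.$$

Let $\bar X^{(l)}(z)=\bar X(q_3^{l-1}z)\cdots\bar X(z)$, and let $X^{(0)}=\bar X^{(0)}=1$. The contraction of the $i$-th term of $\bar X(z)$ with the $j$-th term of $\bar X(w)$ is
$$1\ \ (i>j),\qquad S(q_3w/z)^{-1}\ \ (i=j),\qquad S(w/z)/S(q_3w/z)\ \ (i<j).$$
The last two vanish at $z=q_3w$. So only strictly decreasing sequences of indices contribute to $\bar X^{(l)}$, each with contraction $1$, just as for $X^{(k)}$.

For $I\subset\{1,\dots,N\}$ write $n_j=\#\{i\in I:i<j\}$, and put
$$\Theta_k(z)=\sum_{|I|=k}\ \prod_{j\notin I}\alpha_j(p^{n_j-1}z)^{-1}\prod_{j\in I}u_j\,\beta_j(p^{n_j}z).$$
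The products in each tensor factor telescope. They give $X^{(k)}(z)=\alpha(p^{k-1}z)\Theta_k(z)$ and $\sigma_N(u)\bar X^{(N-k)}(z)=\Theta_k(z)\beta(z)^{-1}$. Therefore
$$X^{(k)}(z)=\sigma_N(u)\,\alpha(p^{k-1}z)\,\bar X^{(N-k)}(z)\,\beta(z)\qquad(0\le k\le N).\tag{6.1}$$

Put $y=q_3^Nx'$ and
$$\bar Z^{(l)}(z)=(1-y/z)\,\bar X^{(l)}(z)V-(1-p^ly/z)\,V\bar X^{(l)}(z).$$
The relations (1.2) for $x^+$ and $x^-$ are $Z^{(1)}=0$ and $\bar Z^{(1)}=0$. Taking logarithms shows that the relations for $\psi^\pm$ are equivalent to
$$(1-x/z)\,\beta(z)V=(1-y/z)\,V\beta(z),\qquad(1-pz/x')\,\alpha(z)V=(1-pz/x)\,V\alpha(z).\tag{6.2}$$
Whenever (6.2) holds, (6.1) and the definition of $x'$ give
$$Z^{(k)}(z)=\sigma_N(v)\,\alpha(p^{k-1}z)\,\bar Z^{(N-k)}(z)\,\beta(z).\tag{6.3}$$

*Uniqueness.* Suppose $V$ satisfies (1.2). If $N=1$, then $X^{(2)}=0$. If $N\ge2$, fuse the relation $\bar Z^{(1)}=0$ as in Lemma 3.1 and apply (6.3). This gives
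$$\prod_{j=3}^{N-1}(1-q_3^jx'/z)\cdot Z^{(2)}(z)=0.$$
Lemma 3.1 also gives $(1-q_3x/z)Z^{(2)}(z)=0$. By hypothesis these two polynomials in $1/z$ are coprime. So $Z^{(2)}=0$ for every $N$, and Theorem A applies.

*Existence.* Let $V$ be the Mukadé operator. The commutator $[J_n,X^{(k)}(z)]$ is a scalar multiple of $z^nX^{(k)}(z)$, with the same scalar on both modules. So $[J_n,V]$ also satisfies all the relations $Z^{(k)}=0$. By Theorem A it is a multiple of $V$. Hence
$$\beta(z)V=\phi(z)V\beta(z),\qquad V\alpha(z)=\chi(z)\alpha(z)V,$$
for some $\phi\in1+z^{-1}\mathbb C[[z^{-1}]]$ and $\chi\in1+z\mathbb C[[z]]$. The vacuum expectation of $Z^{(N)}=0$ is
$$\sigma_N(v)(1-x/z)\,\phi(z)=\sigma_N(u)(1-q_3^Nx/z)\,\chi(p^{N-1}z).$$
Comparing powers of $z$, we see that both sides equal $\sigma_N(v)-q_3^Nx\,\sigma_N(u)/z$. This determines $\phi$ and $\chi$ and gives (6.2). Then (6.3) with $k=N-1$ gives $\bar Z^{(1)}=0$. So $V$ satisfies (1.2). ∎

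## 7. Norms and a Cauchy identity

On any module put
$$V_-(x)=\exp\sum_{n\ge1}\frac{q_3^n-1}n\,x^nJ_{-n},\qquad V_+(y)=\exp\sum_{n\ge1}\frac{1-q_3^n}n\,y^nJ_n .$$
Conjugation by $V_-(x)$ and $V_+(y)$ multiplies $X^{(k)}(z)$ respectively by
$$\frac{1-x/z}{1-q_3^kx/z}\qquad\text{and}\qquad\frac{1-q_3yz}{1-p^{k-1}yz}.\tag{7.1}$$
So $V_-(x)$ is the Mukadé operator $M_{\mathbf u}\to M_{\mathbf u}$. Its degree-preserving part is the identity. This proves the norm formula in Theorem B.

Now take a single MacMahon factor $\mathbf u=((1,\kappa))$ with $\kappa\notin Q$. Let $W_{\lambda\mu}$ be the right side of (1.1) for $\mathbf v=\mathbf u$ and $x=1$. For plane partitions, write $\mu\prec\lambda$ if their layers satisfy $\lambda^0\supset\mu^0\supset\lambda^1\supset\mu^1\supset\cdots$. Define
$$\mathsf P_\lambda(x_1,\dots,x_n)=\sum_{\emptyset=\lambda_0\prec\lambda_1\prec\dots\prec\lambda_n=\lambda}\ \prod_{i=1}^nx_i^{|\lambda_i|-|\lambda_{i-1}|}\,\frac{W_{\lambda_i\lambda_{i-1}}}{W_{\lambda_i\lambda_i}}.$$

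**Corollary D.** *The polynomials $\mathsf P_\lambda$ are symmetric. Summing over all plane partitions, we have the identity of formal power series*
$$\sum_\lambda W_{\lambda\lambda}\,\mathsf P_\lambda(x)\,\mathsf P_\lambda(y)=\prod_{i,j}\exp\Bigl(-\sum_{n\ge1}\frac{(1-q_3^n)(1-\kappa^n)}{(1-q_1^n)(1-q_2^n)}\,\frac{(x_iy_j)^n}n\Bigr).$$

*Proof.* We use the transfer matrix method of [OR]. By Theorem B,
$$\langle K_\lambda|V_-(x)|K_\mu\rangle=x^{|\lambda|-|\mu|}W_{\lambda\mu},$$
and by (5.3) this vanishes unless $\mu\prec\lambda$.

The module $M_{q_3\mathbf u}$ is $M_{\mathbf u}$ with $x^\pm(z)$ replaced by $q_3^{\pm1}x^\pm(z)$. Its normalized covectors are $q_3^{|\mu|}\langle K_\mu|$. By (7.1), $V_+(y)$ is the Mukadé operator $M_{\mathbf u}\to M_{q_3\mathbf u}$ at the point $p/y$. Theorem B and the formula for $\widetilde W$ in Step 4 then give
$$\langle K_\mu|V_+(y)|K_\lambda\rangle=y^{|\lambda|-|\mu|}W_{\lambda\mu}.$$
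Using the norm formula, we obtain
$$\prod_iV_-(x_i)|0\rangle=\sum_\lambda\mathsf P_\lambda(x)|K_\lambda\rangle,\qquad\langle0|\prod_jV_+(y_j)=\sum_\lambda\mathsf P_\lambda(y)\langle K_\lambda|.$$
The $V_-(x_i)$ commute, which gives the symmetry. Pairing the two vectors and using (2.8) gives the identity. ∎

Two interlacing chains ending at the same $\lambda$ form the sequence of diagonal slices of a solid partition. So Corollary D evaluates a weighted sum over solid partitions as a product.
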